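# Global convergence and sharp iteration counts for time-dependent spectral renormalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** The time-dependent spectral renormalization method of Cole and Musslimani solves an evolution equation by iterating Duhamel's formula and rescaling each iterate to satisfy a physical law. Its convergence on long time intervals has so far been supported by experiments. We place a cap on the renormalization factor and prove that the iteration then converges at a factorial rate, on every finite interval of existence and without any closeness assumption on the initial guess. For the mass-subcritical nonlinear Schrödinger (NLS) equation, conservation of power suffices, in every dimension and for all $L^2$ data. The resulting iteration count is sharp in both the final time and the tolerance. The theory allows several conservation laws at once and covers the Korteweg–de Vries and $PT$ symmetric NLS equations. For NLS it includes time quadratures of arbitrary order. We also prove global convergence for the viscous Burgers' and two-dimensional Navier–Stokes equations.

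## 1. Introduction

Evolution equations from optics, fluid mechanics and quantum physics carry conservation or dissipation laws, and much effort has gone into numerical methods that respect them. Most such methods advance one time step at a time. Projection and symplectic integrators are classical examples [1], and recent schemes conserve the power, momentum and Hamiltonian of the NLS equation simultaneously [2, 3].

Cole and Musslimani [4], building on the stationary method of [5], proposed computing the whole trajectory at once. Their time-dependent spectral renormalization (TDSR) method alternates Duhamel's formula with multiplication by a function of time that enforces one law. They observed convergence from random seeds on intervals where the plain iteration diverges. Chandramouli, Farhat and Musslimani [6] added multiple laws and Filon–Simpson quadrature. Hou, Ju and Qiao [7] reported convergence difficulties with the iteration and developed a time-stepping variant for gradient flows.

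To our knowledge, long-time convergence of the space-time iteration has not been proved. Picard–Duhamel iteration converges factorially when the nonlinearity is globally Lipschitz; see [8] for a recent time-parallel treatment. One can force that property by truncating the nonlinearity in a space-time norm [9]. TDSR uses much less information. For NLS it controls only the $L^2$ norm, which does not even make a cubic term integrable.

We show that this information suffices once the amplification in each iteration is capped. For $T\ge1$ and $0<\varepsilon\le1/2$, put
$$
\mathfrak n(T,\varepsilon)=T+\frac{\log(1/\varepsilon)}{\log\!\big(e+T^{-1}\log(1/\varepsilon)\big)}. \tag{1}
$$
For mass-subcritical NLS, accuracy $\varepsilon$ on $[0,T]$ is reached after
$$
O\big(\mathfrak n(T,\varepsilon)+\log\log(D+3)\big)
$$
iterations, where $D$ measures the size of the seed. A plane wave requires a constant multiple of $\mathfrak n(T,\varepsilon)$ iterations, and for it the unrenormalized iterates grow doubly exponentially when $T>8$.

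The main new step is Lemma 1: after renormalization, the space-time norm of the new nonlinear term grows *sublinearly* with that of the old one. Its proof sums dispersive estimates over short intervals, a device from low-regularity well-posedness theory [10]. We also use a discrete form of Bielecki's weighted norm [11].

Section 2 gives the algorithm and the general theorem. Section 3 treats conservative equations, lower bounds and time discretization. Section 4 treats dissipative equations, and Sec. 5 concludes.

## 2. Capped time-dependent spectral renormalization

Consider
$$
\psi_t=\mathcal L\psi+\mathcal N[\psi],\qquad \psi(0)=f,\qquad 0\le t\le T,
$$
where $T\ge1$, $\mathcal N[0]=0$, and $S(t)=e^{t\mathcal L}$ is a unitary group on a Hilbert space $X$. The Duhamel map is
$$
\Phi[\psi](t)=S(t)f+\int_0^tS(t-\tau)\mathcal N[\psi(\tau)]\,d\tau .
$$

Our assumptions are the estimates normally used to prove short-time existence. Fix a Banach space $W$ and exponents
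$$
1\le r<\infty,\qquad 0\le\beta\le\sigma\le\beta+1/r,\qquad \sigma>0.
$$
For each interval $I=[t_0,t_1]$ with $|I|\le1$, let $Y(I)$ be a normed space of measurable $X$-valued functions such that
$$
\|v\|_{L^\infty(I;X)}\le\|v\|_{Y(I)},\qquad \|av\|_{Y(I)}\le\|a\|_{L^\infty(I)}\|v\|_{Y(I)} \tag{2}
$$
for every bounded measurable scalar function $a(t)$.

**(H1)** If $g\in X$ and $F\in L^r(I;W)$, then $v(t)=S(t-t_0)g+\int_{t_0}^tS(t-\tau)F(\tau)\,d\tau$ belongs to $C(I;X)\cap Y(I)$, and
$$
\|v\|_{Y(I)}\le K\big(\|g\|_X+|I|^\beta\|F\|_{L^r(I;W)}\big).
$$

**(H2)** For each $R$ there is $K_R$ such that $\|a\|_{Y(I)},\|b\|_{Y(I)}\le R$ implies
$$
|I|^\beta\|\mathcal N[a]-\mathcal N[b]\|_{L^r(I;W)}\le K_R|I|^\sigma\|a-b\|_{Y(I)}.
$$

The constants do not depend on $I$. We write $u=\Phi[u]$ for the exact solution and assume $\mathcal N[u]\in L^r(0,T;W)$. The algorithm has three steps.

1. Choose any seed $\psi_0$ with $D=\|\mathcal N[\psi_0]\|_{L^r(0,T;W)}<\infty$.
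2. Compute $v_{n+1}=\Phi[\psi_n]$.
3. Set $\psi_{n+1}(t)=Q(v_{n+1}(t))$ and return to step 2.

The renormalization rule has the form
$$
Q(v)=\rho(v)v+w(v).
$$
Here $\rho$ is a real factor, and $w$ is a correction that allows several laws to be imposed. Both are Borel maps. The correction takes values in a Banach space $E\subset X$ such that $\|z\|_{Y(I)}\le K\sup_I\|z(t)\|_E$ for all bounded measurable $z:I\to E$.

We call $Q$ *admissible* if there is a constant $B$ such that, for all $v\in X$ and $t\in[0,T]$,
$$
|\rho(v)|(1+\|v\|_X)+\|w(v)\|_E\le B, \tag{3}
$$
$$
|\rho(v)-1|+\|w(v)\|_E\le B\|v-u(t)\|_X. \tag{4}
$$
In particular $Q(u(t))=u(t)$. Given (3), it suffices to check (4) when $\|v-u(t)\|_X$ is below a fixed positive number, and then to enlarge $B$.

**Theorem 1.** *Assume (H1) and (H2), and let $Q$ be admissible. There is a constant $C$, depending only on $B$ and the constants and exponents in the hypotheses, with the following property. For every seed, with $n_0=\lceil C\log\log(D+3)\rceil$, and every integer $n\ge T$,*
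$$
\sup_{0\le t\le T}\Big(\|v_{n_0+n}-u\|_X+\|\psi_{n_0+n}-u\|_X\Big)\le\Big(\frac{CT}{n}\Big)^{\sigma n}. \tag{5}
$$

We need two lemmas. Let $A(F)$ be the supremum of $\|F\|_{L^r(I;W)}$ over intervals $I\subset[0,T]$ with $|I|\le1$.

**Lemma 1.** *Let $v$ solve $v_t=\mathcal Lv+F$ in Duhamel's sense, with arbitrary initial value in $X$.*

*(a) If $|I|\le1$ and $|I|^\beta\|F\|_{L^r(I;W)}\le a$, then $\|Q(v)\|_{Y(I)}\le C(1+a)^2$.*

*(b) With $s=1-\sigma/(\beta+1/r)\in[0,1)$,*
$$
A\big(\mathcal N[Q(v)]\big)\le C\big(1+A(F)\big)^s. \tag{6}
$$

*Proof.* (a) Put $b=\|v(t_0)\|_X$. Unitarity and (H1) with $g=0$ give $\big|\|v(t)\|_X-b\big|\le Ka$ on $I$. Hence $1+b\le(1+Ka)(1+\|v(t)\|_X)$, and (3) yields
$$
|\rho(v(t))|\le \frac{B(1+Ka)}{1+b}.
$$
By (2) and (H1),
$$
\|Q(v)\|_{Y(I)}\le \frac{B(1+Ka)}{1+b}\,K(b+a)+KB\le C(1+a)^2 .
$$
This bound does not depend on $b$, which may be very large.

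(b) Put $\alpha=\beta+1/r$ and $J=\lceil(1+A(F))^{1/\alpha}\rceil$, and let $|I|\le1$. Divide $I$ into $J$ pieces of equal length, and also into $J$ pieces carrying equal parts of $\int_I\|F\|_W^r\,dt$. The common refinement has at most $2J$ pieces $I_j$, and on each of them
$$
|I_j|\le J^{-1},\qquad |I_j|^\beta\|F\|_{L^r(I_j;W)}\le J^{-\alpha}A(F)\le1.
$$
Part (a) gives $\|Q(v)\|_{Y(I_j)}\le C$. Comparing $Q(v)$ with $0$ in (H2),
$$
\|\mathcal N[Q(v)]\|_{L^r(I_j;W)}\le C|I_j|^{\sigma-\beta}\le CJ^{\beta-\sigma}.
$$
Summing $r$th powers bounds the norm on $I$ by $CJ^{\alpha-\sigma}$, which proves (6). ∎

**Lemma 2.** *If nonnegative numbers satisfy $e'_j\le\delta\sum_{i=1}^je_i$ for all $j$, then*
$$
\max_j2^{-j}e'_j\le2\delta\max_j2^{-j}e_j .
$$

*Proof.* Use $\sum_{i\le j}2^{i-j}\le2$. ∎

*Proof of Theorem 1.* Iterating (6) gives, for $k\ge1$,
$$
1+A(\mathcal N[\psi_k])\le C(1+D)^{s^k}.
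$$
Thus $A(\mathcal N[\psi_k])\le C$ for $k\ge n_0-1$. Since $Q(u)=u$ and $s<1$, (6) also gives $A(\mathcal N[u])\le C$. By Lemma 1(a),
$$
\|\psi_k\|_{Y(I)}+\|u\|_{Y(I)}\le C\qquad(k\ge n_0,\ |I|\le1). \tag{7}
$$

Divide $[0,T]$ into $n$ consecutive intervals $I_j$ of length $\ell=T/n\le1$, and put $e_{k,j}=\|v_k-u\|_{Y(I_j)}$. We have
$$
\psi_k-u=\rho(v_k)(v_k-u)+(\rho(v_k)-1)u+w(v_k). \tag{8}
$$
For $k\ge n_0$, (2)–(4) and (7) therefore give $\|\psi_k-u\|_{Y(I_j)}\le Ce_{k,j}$. By (H2),
$$
\ell^\beta\|\mathcal N[\psi_k]-\mathcal N[u]\|_{L^r(I_j;W)}\le C\ell^\sigma e_{k,j}.
$$

The difference $v_{k+1}-u$ solves the linear equation with this source and zero initial value. By unitarity and (H1), each earlier interval $I_i$ contributes at most $C\ell^\sigma e_{k,i}$ to its $X$ norm at the left end of $I_j$. Applying (H1) on $I_j$ gives
$$
e_{k+1,j}\le C\ell^\sigma\sum_{i\le j}e_{k,i}.
$$
The same argument, using only the bounds on $A(\mathcal N[\psi_{n_0-1}])$ and $A(\mathcal N[u])$, gives $e_{n_0,j}\le Cj$. After $n$ applications of Lemma 2,
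$$
\max_je_{n_0+n,j}\le C\,2^n(2C\ell^\sigma)^n .
$$
Together with (8), this proves (5). ∎

To turn (5) into an iteration count, put $x=T^{-1}\log(1/\varepsilon)$. If $n\ge C'\mathfrak n(T,\varepsilon)$ with $C'\ge eC$, then
$$
\log\frac n{CT}\ge1+\log\Big(1+\frac{x}{\log(e+x)}\Big)\ge c\log(e+x).
$$
For $C'$ large, the right side of (5) is therefore at most $\varepsilon$.

## 3. Conservative case

### 3.1. Classical NLS equation

Consider
$$
\psi_t=i\Delta\psi+i\kappa|\psi|^{p-1}\psi,\qquad \kappa\in\mathbb R, \tag{9}
$$
and let $\mu=\|f\|_2>0$. In [4] one writes $\psi_n=R_n\phi_n$, computes $\phi_{n+1}=\Phi[\psi_n]/R_n$, and sets $R_{n+1}=\mu/\|\phi_{n+1}\|_2$. Eliminating $R_n$ gives $\psi_{n+1}=\mu v_{n+1}/\|v_{n+1}\|_2$.

This formula can break down. On the circle with $p=3$, $\kappa=1$ and $f=1$, the seed $\psi_0=i$ gives $v_1=1-t$, which vanishes at $t=1$. We therefore fix any $\Lambda>1$ and use
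$$
\rho(v)=\min\{\Lambda,\ \mu/\|v\|_2\},\qquad w=0. \tag{10}
$$
The cost per iteration is unchanged.

**Theorem 2.** *Consider (9) on $\mathbb R^d$ with $1<p<1+4/d$, or on the circle with $p=3$. Put $\sigma=1-d(p-1)/4$. For every nonzero $f\in L^2$, every $T\ge1$ and every seed in $L^{p+1}_{t,x}$, the iteration with rule (10) satisfies (5), both in $L^\infty_tL^2_x$ and in $L^{p+1}_{t,x}$. The constant depends only on $d,p,\kappa,\Lambda,\mu$. After $O(T+\log\log(D+3))$ iterations, every iterate has exactly the power $\mu^2$ at all times.*

*Proof.* Take $X=L^2$, $r=(p+1)/p$, $W=L^r$, $\beta=\sigma/(p+1)$, and
$$
\|v\|_{Y(I)}=\|v\|_{L^\infty(I;L^2)}+|I|^{-\beta}\|v\|_{L^{p+1}(I;L^{p+1})}.
$$

On $\mathbb R^d$, the Strichartz estimates [12] state that solutions of $v_t=i\Delta v+F$ satisfy
$$
\|v\|_{L^\infty L^2}+\|v\|_{L^qL^m}\le C\big(\|v(t_0)\|_2+\|F\|_{L^{q'}L^{m'}}\big),\qquad \frac2q=\frac d2-\frac dm,\quad q>2. \tag{11}
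$$
For $m=p+1$ we have $1/(p+1)-1/q=\beta>0$. Hölder's inequality in time then gives (H1).

On the circle, Bourgain [13] proved $\|z\|_{L^4_{t,x}}\le C\|S(-t)z\|_{H^{3/8}_tL^2_x}$. Applying this to $S(t)g$ times a smooth time cutoff adapted to $I$ gives
$$
\|S(t)g\|_{L^4(I;L^4)}\le C|I|^{1/8}\|g\|_2 .
$$
Duality gives $\|\int_IS(-\tau)F\,d\tau\|_2\le C|I|^{1/8}\|F\|_{L^{4/3}_{t,x}}$. Compose the two bounds. Since $4/3<4$, the Christ–Kiselev lemma [14] allows the time integral to be restricted to $\tau<t$. This proves (H1) with $\beta=1/8$.

In both cases, Hölder's inequality in space-time gives
$$
\|\mathcal N[a]-\mathcal N[b]\|_{L^r}\le C\big(\|a\|_{L^{p+1}}+\|b\|_{L^{p+1}}\big)^{p-1}\|a-b\|_{L^{p+1}},
$$
which is (H2) because $(p+1)\beta=\sigma$.

Equation (9) has a global solution in $C_tL^2_x\cap L^{p+1}_{t,\mathrm{loc}}L^{p+1}_x$ with $\|u(t)\|_2=\mu$ [12, 13]. The factor (10) satisfies $\rho(v)(1+\|v\|_2)\le\Lambda+\mu$. As a function of $\|v\|_2$, it is Lipschitz with constant $\Lambda^2/\mu$ and equals $1$ at $\mu$. Hence it is admissible, and Theorem 1 applies.

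Summing the $Y(I_j)$ bounds from the proof of that theorem gives the $L^{p+1}$ estimate. Finally, the cap is inactive once $\|v_n-u\|_2\le\mu(1-1/\Lambda)$. ∎

The range of $p$ cannot include $1+4/d$, where focusing solutions can blow up [12].

Theorem 2 also gives a criterion for the original iteration of [4]. If that iteration is defined at every step, it converges to $u$ in $L^{p+1}_{t,x}$ *if and only if* the factors $\mu/\|v_n(t)\|_2$ are bounded in $n$ and $t$. Bounded factors agree with (10) for large $\Lambda$. Conversely, convergence and (H1) force the factors to tend to $1$ uniformly.

### 3.2. Comparison with other iterations

Take (9) on the circle with $p=3$, $\kappa=1$ and $f=\psi_0=1$. Then $u=e^{it}$, the iterates are independent of $x$, and
$$
v_{n+1}(t)=1+i\int_0^t|\psi_n|^2\psi_n\,d\tau .
$$
Put $\varepsilon_n=\max_{[0,T]}|\psi_n-u|$.

**Theorem 3.**

*(a) Without renormalization, $\max_{[0,T]}|\psi_n|\ge(T/8)^{(3^n-1)/2}$.*

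*(b) If $\psi_n=\rho_n(t)v_n$ with any positive continuous factors, then $\varepsilon_n<1$ requires $n\ge\lfloor T/\pi\rfloor$.*

*(c) With rule (10), $\varepsilon_n\ge[C(1+n/T)]^{-4n}$ for $n\ge1$, where $C$ depends only on $\Lambda$.*

*Consequently, with rule (10), $\varepsilon_n\le\varepsilon$ requires $n\ge c\,\mathfrak n(T,\varepsilon)$.*

*Proof.* (a) The iterate $\psi_n$ is a polynomial of degree $d_n=(3^n-1)/2$. Its leading coefficient satisfies $|a_{n+1}|=|a_n|^3/d_{n+1}$. Since $d_k\le4^{k-1}$,
$$
\log|a_n|=-\sum_{k=1}^n3^{n-k}\log d_k\ge-\tfrac14\,3^n\log4=-(d_n+\tfrac12)\log2 .
$$
For $n\ge1$, Chebyshev's extremal bound $\max_{[0,T]}|\psi_n|\ge2|a_n|(T/4)^{d_n}$ proves (a).

(b) Set $v_0=1$. Then $v_{n+1}'=ig_nv_n$ with $g_n\ge0$. Let $Z_n$ be the larger of the numbers of sign changes of $\operatorname{Re}v_n$ and $\operatorname{Im}v_n$. The mean value theorem gives $Z_{n+1}\le Z_n+1$, so $Z_n\le n$. If $\varepsilon_n<1$, then $\operatorname{Re}v_n(j\pi)$ has sign $(-1)^j$ for $0\le j\le\lfloor T/\pi\rfloor$. This proves (b).

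(c) Work on $t\ge0$, and put $\eta_n=e^{-it}v_n-1$ and $y_n=\operatorname{Im}\eta_n$. With $*$ denoting convolution on $[0,t]$,
$$
\eta_{n+1}=ie^{-it}*G(\eta_n),\qquad G(\eta)=|Q(1+\eta)|^2Q(1+\eta)-1 .
$$
The function $G$ is bounded and equals $e^{i\arg(1+\eta)}-1$ near zero. Hence $G(\eta)=i\operatorname{Im}\eta+G_1(\eta)$ with $|G_1(\eta)|\le C\min(|\eta|,|\eta|^2)$. It follows that
$$
|\eta_{n+1}|\le\int_0^t\big(|y_n|+|G_1(\eta_n)|\big)d\tau,\qquad |y_{n+1}-\sin*\,y_n|\le\int_0^t|G_1(\eta_n)|\,d\tau. \tag{12}
$$

Let $P_k(t)=(\gamma t)^k/k!$. We claim that, for a large fixed $\gamma$,
$$
|\eta_n|\le P_{2n},\qquad |y_n|\le P_{2n+1}\qquad(n\ge1). \tag{13}
$$
For $n=1$ this follows from $\eta_1=\int_0^t\tau e^{-i\tau}d\tau$. Assume it for $n$. For $j=1,2$, the inequality $(2n)!\ge(2n/e)^{2n}$ gives
$$
|G_1(\eta_n)|\le CP_{2n}^{\,1+j/(2n)}\le C'P_{2n+j},
$$
with $C'$ independent of $n$ and $\gamma$. Now use (12), $|\sin t|\le t$ and $\int_0^tP_k=P_{k+1}/\gamma$. For large $\gamma$ the induction closes.

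Let $\hat y_n(\lambda)$ be the Laplace transform, with $\lambda\ge1$. Using $|G_1(\eta_n)|\le CP_{2n}^2$ in (12),
$$
\Big|\hat y_{n+1}-\frac{\hat y_n}{1+\lambda^2}\Big|\le C\lambda^{-2}(2\gamma/\lambda)^{4n}.
$$
Thus $b_n=(1+\lambda^2)^{n+1}\hat y_n$ satisfies
$$
\sum_{n\ge2}|b_{n+1}-b_n|\le C\sum_{n\ge2}(32\gamma^4)^n\lambda^{2-2n}\longrightarrow0\qquad(\lambda\to\infty).
$$
Since $\psi_1=e^{i\arctan t}$, we have $G(\eta_1)=-it^3/3+O(t^5)$ and $y_2=-t^5/60+O(t^6)$. So $b_2\to-2$. For all $\lambda$ above a fixed threshold and all $n\ge2$, we conclude that $|b_n|\ge1$, and hence $|\hat y_n|\ge(2\lambda)^{-2n-2}$.

Because $|\psi_n|\le1$, we also have $|y_{n+1}(t)|\le3t\varepsilon_n$ on $[0,T]$. Using (13) for $t>T$, we obtain for $n\ge1$
$$
(2\lambda)^{-2n-4}\le|\hat y_{n+1}|\le3\varepsilon_n\lambda^{-2}+e^{-\lambda T/2}(2\gamma/\lambda)^{2n+4}.
$$
Choose $\lambda=\lambda_1(1+n/T)$ with $\lambda_1$ a large constant. The last term is then at most half the left side. Thus $\varepsilon_n\ge(2\lambda)^{-2n-2}/24$, proving (c).

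Finally, suppose $\varepsilon_n\le\varepsilon\le1/2$ and put $L=\log(1/\varepsilon)$. Then $n\ge1$, so (b) gives $n\ge T/(2\pi)$. By (c), either $n\ge L$ or $L\le Cn\log(e+L/T)$. These bounds give the last assertion. ∎

### 3.3. Several conservation laws

Let $J_1,\dots,J_l$ be conserved $C^2$ functionals on $X$, regarded as a real Hilbert space. Assume that their gradients are linearly independent at every $u(t)$, and fix $B_0>\sup_t\|u(t)\|_X$.

Choose $E$ so that the orthogonal projections $g_j(v)$ of $\nabla J_j(v)$ onto $E$ remain independent along the trajectory. The trajectory is compact, so a sufficiently large finite-dimensional space of test functions will do. Put
$$
\rho(v)=\min\{1,B_0/\|v\|_X\},\qquad \tilde v=\rho(v)v.
$$
As in standard projection methods [1], apply Newton's method, starting from $c=0$, to
$$
J_i\Big(\tilde v+\sum_jc_jg_j(\tilde v)\Big)=J_i(f),\qquad i=1,\dots,l. \tag{14}
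$$
Set $w(v)=\sum_jc_jg_j(\tilde v)$ if Newton's method converges and this vector has $E$ norm at most $1$. Otherwise set $w(v)=0$.

Condition (3) is immediate. For $v$ close to $u(t)$, we have $\tilde v=v$. The Jacobian of (14) at $c=0$ is then a uniformly invertible Gram matrix, the second derivatives are bounded, and the residual is $O(\|v-u(t)\|_X)$. The Newton–Kantorovich theorem gives convergence to a root with $|c|\le C\|v-u(t)\|_X$. Hence (4) holds.

Thus, under (H1) and (H2), **the iteration satisfies (5), and after finitely many steps all $l$ laws hold exactly at all times.** Here $B$ may depend on the trajectory. We give three applications.

*Cubic NLS on the line.* Take $X=W=E=H^1(\mathbb R)$ and $Y(I)=L^\infty(I;X)$. The nonlinearity is Lipschitz on bounded subsets of $X$, so the hypotheses hold with $r=\sigma=1$ and $\beta=0$. In this case Theorem 1 reduces to the classical truncation argument. The power and Hamiltonian of $f$ supply $B_0$.

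Let $f\ne0$. A dependence among the gradients of power, momentum and Hamiltonian reads
$$
au+ibu_x+c(u_{xx}+\kappa|u|^2u)=0
$$
with real coefficients, not all zero. If $c=0$, there is no nonzero $L^2$ solution. If $c\ne0$, removing a factor $e^{i\xi x}$ gives the stationary NLS equation, whose nonzero $H^1$ solutions are sech profiles [12]. So (14) applies unless $u$ is a one-soliton.

For a one-soliton, $u(t)$ lies in the orbit $\{e^{i\theta}f(\cdot-y)\}$, on which all three quantities are constant. Let $Q(v)$ be a Borel choice of a nearest point of this orbit. Such a point exists because $|\langle v,f(\cdot-y)\rangle_{H^1}|$ is continuous in $y$ and tends to zero at infinity. Then
$$
\|Q(v)-u(t)\|_X\le2\|v-u(t)\|_X,
$$
so $w(v)=Q(v)-\rho(v)v$ is admissible. All three laws can therefore be enforced for every nonzero $f\in H^1(\mathbb R)$.

*Defocusing cubic NLS on $\mathbb R^d$, $d=2,3$.* Take $X=H^1$, $W=W^{1,3/2}$, $q=12/d$, and $Y(I)=L^\infty H^1\cap L^qW^{1,3}$. Estimate (11) gives (H1) with $r=q'$ and $\beta=0$. The embedding $H^1\subset L^6$ and the inequality $\|abc\|_{3/2}\le\|a\|_6\|b\|_6\|c\|_3$ give
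$$
\|\mathcal N[a]-\mathcal N[b]\|_{L^q(I;W)}\le CR^2\|a-b\|_{Y(I)}.
$$
Hölder's inequality in time gives (H2) with $\sigma=1-d/6$. Solutions are global [12], and the conservation laws again supply $B_0$.

*The Korteweg–de Vries equation.* For $\psi_t=-\psi_{xxx}-3(\psi^2)_x$, take $X=W=H^1(\mathbb R)$ and
$$
\|v\|_{Y(I)}=\|v\|_{L^\infty_IH^1}+\|v\|_{L^2_xL^\infty_I}+\|v_{xx}\|_{L^\infty_xL^2_I}+\|v_x\|_{L^4_IL^\infty_x}.
$$
Kenig, Ponce and Vega [15] proved $\|S(t-t_0)g\|_{Y(I)}\le C\|g\|_{H^1}$, together with global existence in this class. Minkowski's inequality gives (H1) with $r=2$ and $\beta=1/2$. The bounds
$$
\|a_{xx}b\|_{L^2_{t,x}}\le\|a_{xx}\|_{L^\infty_xL^2_I}\|b\|_{L^2_xL^\infty_I},\qquad
\|a_xb_x\|_{L^2_{t,x}}\le\|a_x\|_{L^4_IL^\infty_x}\|b_x\|_{L^\infty_IL^2_x},
$$
and $H^1\subset L^\infty$ give $\|(ab)_x\|_{L^2(I;H^1)}\le C\|a\|_{Y(I)}\|b\|_{Y(I)}$. This is (H2) with $\sigma=1/2$. The invariants $\int\psi^2$ and $\int(\psi_x^2-2\psi^3)$ supply $B_0$.

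### 3.4. $PT$ symmetric nonlocal NLS equation

For
$$
\psi_t=-i\psi_{xx}-2i\psi^2(x,t)\psi^*(-x,t),
$$
the nonlinearity is Lipschitz on bounded subsets of $H^1(\mathbb R)$. The hypotheses therefore hold with $\sigma=1$. The quasi-power $\int\psi(x)\psi^*(-x)\,dx$ has nonzero gradient at every $\psi\ne0$, so rule (14) enforces it.

For $f\neq0$, convergence follows on every compact interval before the first singularity. The quasi-power does not control a norm, so an upper bound $B_0$ must be supplied separately. Any strict upper bound works.

### 3.5. Time quadrature of arbitrary order

Fix nodes $0=c_0<\dots<c_m=1$, a step $h=T/M$, and the grid $\mathcal G=\{(j+c_i)h:0\le j<M,\ 0\le i\le m\}$. Let $\mathcal I_h$ denote piecewise polynomial interpolation of degree $m$. The discrete iteration is $v_{n+1}=\Gamma(v_n)$, $\psi_n=Q(v_n)$, where
$$
\Gamma(v)(t)=S(t)f+\int_0^tS(t-\tau)\,\mathcal I_h\mathcal N[Q(v)](\tau)\,d\tau,\qquad t\in\mathcal G.
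$$
For $m=1$ this is the Filon quadrature of [4]. We treat two settings.

**(A)** Equation (9) on $\mathbb R^d$ with $1<p<1+4/d$, $p\le3$, and rule (10). Put $q=4/(3-p)\in(2,\infty]$, $V=L^2\cap L^q$ and $Z=L^{q'}$.

**(B)** A nonlinearity that is Lipschitz on bounded subsets of $X$, with any admissible rule. Put $V=Z=X$.

Assume $u\in C([0,T];V)$ and $\mathcal N[u]\in C^{m+1}([0,T];Z)$. Put $\delta_h=h^{m+1}\max_t\|\partial_t^{m+1}\mathcal N[u]\|_Z$.

**Theorem 4.** *There are $C,h_0>0$, depending only on the equation, the nodes, the constants of the rule and $\sup_t\|u\|_V$, such that for $h\le h_0$ and every $v_0:\mathcal G\to V$,*
$$
\max_{\mathcal G}\big(\|v_n-u\|_V+\|\psi_n-u\|_V\big)\le e^{CT}\Big(2^{-n}\max_{\mathcal G}\|v_0-u\|_V+\delta_h\Big). \tag{15}
$$
*In setting (A), if $e^{CT}\delta_h\le1/2$, then $\Gamma$ has exactly one fixed point, and the iteration converges to it from every seed.*

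*Proof.* We use three estimates:
$$
\Big\|\int_IS(t-\tau)F\,d\tau\Big\|_V\le C|I|^\sigma\sup_I\|F\|_Z\qquad(|I|\le1), \tag{16}
$$
$$
\|\mathcal N[Q(a)]-\mathcal N[Q(b)]\|_Z\le C\|Q(a)-Q(b)\|_V, \tag{17}
$$
$$
\|Q(a)-Q(b)\|_V\le C\|a-b\|_V\qquad(b=u(t)). \tag{18}
$$
In setting (B), they follow with $\sigma=1$ from unitarity, (3), (4) and (8).

In setting (A), take $\sigma=1-d(p-1)/4$. The dispersive estimate $\|S(t)\|_{L^{q'}\to L^q}\le C|t|^{\sigma-1}$ [12] gives the $L^q$ part of (16). Expanding the square and using it again gives the $L^2$ part:
$$
\Big\|\int_IS(t-\tau)F\,d\tau\Big\|_2^2\le C\sup_I\|F\|_{q'}^2\iint_{I^2}|\tau-\tau'|^{\sigma-1}d\tau\,d\tau'\le C|I|^{2\sigma}\sup_I\|F\|_{q'}^2 .
$$
Estimate (17) is Hölder's inequality, since $\|Q(a)\|_2\le\mu$ and $1/q'=(p-1)/2+1/q$. Finally,
$$
\|Q(a)-Q(b)\|_V\le\Lambda\|a-b\|_V+\Lambda^2\mu^{-1}\|b\|_V\|a-b\|_2 .
$$
So in setting (A), (18) holds for every $b$ within distance $1$ of $u(t)$.

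Fix $\ell\le1$ and let $h\le\ell$. Group the time steps into at most $2T/\ell+1$ consecutive blocks $I_j$ of length at most $\ell$. Define
$$
|a|_*=\max_j2^{-j}\max_{\mathcal G\cap I_j}\|a\|_V .
$$
Interpolation on each step is bounded independently of $h$. Hence (16)–(18) and Lemma 2 give
$$
|\Gamma(a)-\Gamma(u)|_*\le C\ell^\sigma|a-u|_* .
$$
Choose $h_0=\ell$ with $C\ell^\sigma\le1/2$. Taylor's theorem and (16) give $|\Gamma(u)-u|_*\le C\delta_h$. Therefore
$$
|v_n-u|_*\le2^{-n}|v_0-u|_*+2C\delta_h .
$$
Removing the weights and using (18) proves (15).

In setting (A), the same calculation makes $\Gamma$ Lipschitz with constant $1/2$ in $|\cdot|_*$ on the grid functions within distance $1$ of $u$. If $e^{CT}\delta_h\le1/2$, then by (15) every sequence of iterates eventually stays in this set. It is therefore Cauchy and converges to a fixed point. Every fixed point lies in the set, again by (15), so the fixed point is unique. ∎

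The scheme thus has order at least $m+1$, with an iteration rate independent of $h$. For the rules above, the chosen laws hold exactly at all grid points once the right side of (15) is small enough.

## 4. Dissipative case: Burgers' and Navier–Stokes equations

Consider $\psi_t=\nu\Delta\psi+\mathcal B(\psi,\psi)$ with $\nu>0$ and periodic boundary conditions. For Burgers' equation, $\mathcal B(a,b)=-\frac12(ab)_x$. For the two-dimensional Navier–Stokes equation in vorticity form, $\mathcal B(a,b)=-\nabla\cdot(b\,\nabla^\perp\Delta^{-1}a)$, where $\Delta^{-1}$ acts on the mean-zero part.

Let $f\in L^2$ be nonzero, with zero mean in the second case, and put $\mu=\|f\|_2$. Both equations have a global solution $u$ in $\mathcal E(0,T)$, where $\mathcal E(I)=L^\infty(I;L^2)\cap L^2(I;H^1)$. It is continuous in $L^2$, smooth for $t>0$, and satisfies
$$
\|u(t)\|_2^2+2\nu\int_0^t\|\nabla u\|_2^2\,d\tau=\mu^2. \tag{19}
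$$
The renormalization derived from this law in [4] can be written as
$$
Q[v](t)=\frac{\mu\,v(t)}{\|v(t)\|_2}\exp\Big(-\nu\int_0^t\frac{\|\nabla v\|_2^2}{\|v\|_2^2}\,d\tau\Big). \tag{20}
$$
No cap is needed here. We only set $Q[v]=0$ from the first zero of $\|v(t)\|_2$ onward, if there is one.

**Theorem 5.** *For every seed $\psi_0\in\mathcal E(0,T)$, the iteration $\psi_{n+1}=Q[\Phi[\psi_n]]$ satisfies*
$$
\|\psi_{n+1}-u\|_{\mathcal E(0,T)}\le(C/n)^{n/4}\qquad(n\ge1).
$$
*The constant depends on $f,\nu,T$ but not on the seed. After a number of steps independent of the seed, every iterate satisfies (19) exactly on $[0,T]$.*

*Proof.* Differentiating $\|Q[v]\|_2^2$ shows that $Q[v]$ satisfies (19) before the first zero of $v$. Hence $\|Q[v]\|_{\mathcal E(0,T)}\le C$ for every $v\in C([0,T];L^2)\cap\mathcal E(0,T)$ with $v(0)=f$.

The solution $u$ never vanishes, by the backward uniqueness argument of [16]. Indeed, $u_t-\nu\Delta u=-U\cdot\nabla u$, with $U$ bounded away from $t=0$. While $u\ne0$, the quotient $\theta=\|\nabla u\|_2^2/\|u\|_2^2$ satisfies
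$$
\tfrac12\|u\|_2^2\,\theta'=-\nu\|\Delta u+\theta u\|_2^2+\langle U\cdot\nabla u,\Delta u+\theta u\rangle\le\frac{\|U\|_\infty^2}{4\nu}\|\nabla u\|_2^2 .
$$
So $\theta$ stays bounded away from $t=0$, and (19) gives $\mu_*=\min_{[0,T]}\|u\|_2>0$. It also gives $Q[u]=u$.

We next show that, for $v$ as above and all $t\le T$,
$$
\|Q[v]-u\|_{\mathcal E(0,t)}\le C\|v-u\|_{\mathcal E(0,t)}. \tag{21}
$$
Let $\delta=\|v-u\|_{\mathcal E(0,t)}$. If $\delta\ge\mu_*/2$, (21) follows from the uniform bound on $Q[v]$. Otherwise $\|v\|_2\ge\mu_*/2$ on $[0,t]$. By Cauchy–Schwarz, the integrals in (20) for $v$ and $u$ then differ by at most $C\delta$. The scalar factor in (20) thus differs from $1$ by at most $C\delta$, proving (21).

For Burgers' equation, use $\|b\|_\infty\le C\|b\|_2^{1/2}\|b\|_{H^1}^{1/2}$. In two dimensions, use the same bound for $\|b\|_4$, together with $\|\nabla^\perp\Delta^{-1}a\|_4\le C\|a\|_2$. In both cases $\|\mathcal B(a,b)\|_{H^{-1}}\le C\|a\|_2\|b\|_2^{1/2}\|b\|_{H^1}^{1/2}$, so
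$$
\|\mathcal B(a,b)\|_{L^2(I;H^{-1})}\le C|I|^{1/4}\|a\|_{\mathcal E(I)}\|b\|_{\mathcal E(I)}. \tag{22}
$$
By the energy estimate for the heat equation, the Duhamel integral is bounded from $L^2(0,t;H^{-1})$ to $\mathcal E(0,t)$, uniformly for $t\le T$.

Divide $[0,T]$ into $n$ equal intervals $I_j$, and put $e_{k,j}=\|\psi_k-u\|_{\mathcal E(I_j)}$. For $k\ge1$, (21) and (22) give
$$
e_{k+1,j}\le C(T/n)^{1/4}\sum_{i\le j}e_{k,i},\qquad e_{1,j}\le C.
$$
Applying Lemma 2 $n$ times and summing over $j$ proves the error bound.

By (22), $\Phi[\psi_n]\to u$ in $L^\infty L^2$ uniformly in the seed. Thus $\Phi[\psi_n]$ eventually has no zero, and (19) holds on all of $[0,T]$. ∎

## 5. Conclusions

Renormalization with a cap turns the short-time estimates (H1) and (H2) into convergence on any finite interval of existence, from any seed with $D<\infty$. For mass-subcritical NLS, the power is the only information needed. The iteration count (1) is sharp for cubic NLS on the circle. Global convergence persists when several conservation laws or an energy dissipation law are imposed and, in the settings of Theorem 4, under time quadrature of any order.

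We have not analyzed spatial discretization or rounding errors. Theorem 4 does not cover the Korteweg–de Vries equation, the dissipative equations, or the power-only rule on the circle. It also remains open whether the uncapped NLS iteration converges for every seed for which it is defined.
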